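\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}

\title{Littlewood--Offord theory from zero-free regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the zeros of a probability generating function control the anti-concentration of sums with arbitrary weights. Let $X\in\{0,1\}^n$ be a random vector whose generating function has no zeros near $(1,\ldots,1)$, even after conditioning on some of the coordinates, and which satisfies a one-sided non-degeneracy condition. No independence or Markov property is assumed. We prove that the covariance matrix of $X$ is comparable to the identity, and that the inequalities of Erd\H{o}s, S\'ark\"ozy--Szemer\'edi and Hal\'asz hold for $X$ at the sharp order. We also prove that the optimal inverse theorem of Nguyen and Vu holds for $X$, with a loss of $\exp(C\log n/\log\log n)$ in the size of the progression. This loss is necessary, up to the value of $C$.
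\end{abstract}

\section{Introduction}

For a random vector $X\in\{0,1\}^n$ and weights $a\in\R^n$, the Littlewood--Offord problem asks for the size of
\[ \rho_X(a):=\max_y\,\PP(a_1X_1+\cdots+a_nX_n=y). \]
When the $X_i$ are independent fair bits, the answer is known in great detail. Erd\H{o}s \cite{erdos} showed that $\rho_X(a)=O(n^{-1/2})$ if the weights are non-zero. S\'ark\"ozy and Szemer\'edi \cite{ss} improved this to $O(n^{-3/2})$ for distinct weights, and Hal\'asz \cite{halasz} gave general bounds in terms of the additive relations among the weights. The inverse theorems of Tao and Vu \cite{tv1,tv2}, made optimal by Nguyen and Vu \cite{nv}, explain these results: $\rho_X(a)$ is polynomially large only if most of the weights lie in a small generalized arithmetic progression.

Michelen and Sahasrabudhe \cite{ms-var} proposed that a zero-free region can take the place of independence in such questions. They proved that if the generating function of $Y\in\{0,\ldots,n\}$ has $n$ zeros, which lie in a fixed annulus and avoid a fixed sector about the positive axis, then $\Var(Y)=\Theta(n)$ and $\max_y\PP(Y=y)=O(n^{-1/2})$. This is an analogue of Erd\H{o}s's theorem for equal weights. It is deduced from a central limit theorem, and so the method does not detect the arithmetic of the weights and gives nothing below the order $n^{-1/2}$.

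In this paper we obtain the forward and inverse theorems above, for arbitrary weights, from a zero-free region. Write $f_X(z):=\E\, z_1^{X_1}\cdots z_n^{X_n}$. A \emph{pinning} of $X$ is the vector $(X_i)_{i\in J}$, for some $J\subseteq[n]$, conditioned on an assignment of the other coordinates that has positive probability. In particular, $X$ is a pinning of itself. For $\delta,\eta\in(0,1)$, we call $X$ \emph{$(\delta,\eta)$-regular} if the following hold.
\begin{itemize}
\item[(Z)] For every pinning $X'$ of $X$, we have $f_{X'}(z)\neq0$ whenever $|z_i-1|<\delta$ for all $i$.
\item[(N)] For every $i$, we have $\PP(X_i=1)\geq\eta$ and, almost surely, $\PP(X_i=0\mid X_j,\ j\neq i)\geq\eta$.
\end{itemize}
Condition (Z) is a standard hypothesis in approximate counting and sampling \cite{clv}. Condition (N) rules out degeneracy, as the annulus does in \cite{ms-var}.

Recall that a \emph{proper symmetric progression of rank $r$} is a set $\{x_1g_1+\cdots+x_rg_r: x_j\in\Z,\ |x_j|\leq M_j\}$ in which all of the displayed sums are distinct. Our main result is the following inverse theorem.

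\begin{theorem}\label{thm:inverse}
For $\delta,\eta,\eps\in(0,1)$ and $A>0$ there is a constant $C$ such that the following holds for all $n\geq C$. Let $X\in\{0,1\}^n$ be $(\delta,\eta)$-regular, let $a\in\R^n$ satisfy $\rho:=\rho_X(a)\geq n^{-A}$, and let $n^\eps\leq n'\leq n$. Then all but at most $n'$ of the $a_i$ lie in a proper symmetric progression $P$ of rank $r\leq C$ with
\[ |P|\leq \exp\Big(\frac{C\log n}{\log\log n}\Big)\,\rho^{-1}(n')^{-r/2}. \]
\end{theorem}

For independent bits, Nguyen and Vu \cite{nv} proved this with a constant in place of the exponential. Under our hypotheses that stronger statement is false: the exponential is \emph{necessary}, up to the value of $C$.

The forward inequalities, on the other hand, hold with no such loss.

\begin{theorem}\label{thm:halasz}
Let $X\in\{0,1\}^n$ be $(\delta,\eta)$-regular, let $\eps\in(0,1]$ and let $a_1,\ldots,a_n\in\R^d$. Suppose that for every unit vector $u$ at least $\eps n$ indices satisfy $|\ip{u}{a_i}|\geq1$. For $\ell\geq1$, let $N_\ell$ count the choices of indices and signs for which $|\pm a_{i_1}\pm\cdots\pm a_{i_{2\ell}}|\leq1$, and put $N_0=1$. Then for every $\ell\geq0$
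\[ \sup_{y\in\R^d}\PP\Big(\Big|\sum_{i=1}^n a_iX_i-y\Big|\leq1\Big)\leq C N_\ell\, n^{-2\ell-d/2}, \]
where $C$ depends only on $\delta,\eta,\eps,d$ and $\ell$.
\end{theorem}

Both theorems rest on a lower bound for the variance. This bound is a multivariate counterpart of the main result of \cite{ms-var}, and it determines the size of the fluctuations in every direction.

\begin{theorem}\label{thm:var}
If $X\in\{0,1\}^n$ is $(\delta,\eta)$-regular then $c\|a\|_2^2\leq\Var(a\cdot X)\leq C\|a\|_2^2$ for all $a\in\R^n$, where $c,C>0$ depend only on $\delta$ and $\eta$.
\end{theorem}

\subsection{Some corollaries}

First take $d=1$ and $\ell\in\{0,1\}$ in Theorem~\ref{thm:halasz}, after multiplying the weights by a large number. For distinct weights we then have $N_1\leq4n$, and so we recover the two classical bounds.

\begin{corollary}
Let $X\in\{0,1\}^n$ be $(\delta,\eta)$-regular. Then $\rho_X(a)=O_{\delta,\eta}(n^{-1/2})$ if the $a_i$ are non-zero, and $\rho_X(a)=O_{\delta,\eta}(n^{-3/2})$ if they are distinct.
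\end{corollary}

Theorem~\ref{thm:inverse} gives a direct comparison with the independent case. For $I\subseteq[n]$, let $\rho(a_I)$ be the largest atom of $\sum_{i\in I}a_i\xi_i$, where the $\xi_i$ are independent fair bits. If these weights lie in a proper symmetric progression $P$ of rank $r$, then Chebyshev's inequality in each of the $r$ coordinates shows that $\rho(a_I)\geq c_r|P|^{-1}n^{-r/2}$. Taking $n'=\alpha n$ therefore gives the following.

\begin{corollary}
Let $X\in\{0,1\}^n$ be $(\delta,\eta)$-regular, with $n\geq3$, and let $A>0$ and $\alpha\in(0,1)$. There is $C=C(\delta,\eta,A,\alpha)$ such that every $a\in\R^n$ satisfies
\[ \rho_X(a)\leq n^{C/\log\log n}\max_{|I|\geq(1-\alpha)n}\rho(a_I)+n^{-A}. \]
\end{corollary}

So any polynomial bound on atoms of independent sums that survives the deletion of a small fraction of the weights also holds for regular vectors, with the same exponent.

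\subsection{Zero-free generating functions and earlier work}

Suppose that $f_X$ has no zeros when all of its variables lie in a fixed sector about the positive axis. By Hurwitz's theorem the same is true of every pinning, and so (Z) holds. This covers the sector-stable distributions of Alimohammadi, Anari, Shiragur and Vuong \cite{aasv}, and with them the strong Rayleigh distributions of Borcea, Br\"and\'en and Liggett \cite{bbl}. For instance, let $\PP(X=1_S)$ be proportional to the principal minor $\det L_S$ of a positive semidefinite matrix with bounded diagonal. Since $\det L_{S\cup\{i\}}\leq L_{ii}\det L_S$, this determinantal measure is regular whenever its marginals are bounded below. Other examples are the hard-core model below the uniqueness threshold, by the multivariate theorem of Peters and Regts \cite{pr}, and Gibbs measures of polynomial Hamiltonians in Barvinok's regime (see \cite{barvinok} and \cite[Section 6]{clv}). We note that (N) excludes measures with a conserved quantity, such as uniform spanning trees.

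Littlewood--Offord inequalities have been proved for several dependent models, by Rao \cite{rao} for Markov chains, by Chang and Peng \cite{cp} for the Curie--Weiss model and by Chang \cite{chang} for Ising models. For Markov random fields of bounded degree one can also reduce to the classical theory, by conditioning on the complement of an independent set. All of these arguments use the structure of the model.

Arguments that use only the zeros have mostly concerned the Gaussian scale. They include the central limit theorems of Lebowitz, Pittel, Ruelle and Speer \cite{lprs} and of Michelen and Sahasrabudhe \cite{ms-clt}, and the upper bound in Theorem~\ref{thm:var}, which is essentially contained in \cite{aasv,clv}. Finer information has required more. The local limit theorems in \cite{lprs} that are based on zeros assume a zero-free half-plane, while those of Jain, Perkins, Sah and Sawhney \cite{jpss} use the underlying graph to treat the high frequencies.

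\subsection{Sharpness of the results}\label{sec:sharp}

Independent bits show that the order of the bound in Theorem~\ref{thm:halasz} cannot be improved. Neither of our hypotheses can be dropped. The law proportional to $2^{-|\sum_i x_i-n/2|}$ satisfies (N), but $\sum_i X_i$ has an atom of constant size. If $X$ consists of independent fair bits, each written twice, then (Z) holds but $X_1-X_2+X_3-\cdots=0$.

The next example shows why the classical proofs do not apply. For $\omega\in[2\pi/3,\pi]$, define a law on $\{0,1\}^m$ by
\begin{equation}\label{eq:example} \mu_{m,\omega}(x)\propto 1+\tfrac12\cos\big(\omega(x_1+\cdots+x_m)\big). \end{equation}
The generating function of any pinning is a multiple of
\[ \prod_i(1+z_i)+\frac{\zeta}{4}\prod_i(1+e^{i\omega}z_i)+\frac{\bar\zeta}{4}\prod_i(1+e^{-i\omega}z_i), \]
for some $|\zeta|=1$. Since $|1+e^{\pm i\omega}z|\leq|1+z|$ when $|z-1|<1/2$, this law is $(1/2,1/4)$-regular. But its characteristic function at $(\omega,\ldots,\omega)$ does not tend to zero as $m\to\infty$, whereas the Fourier arguments of \cite{halasz,nv} need it to be exponentially small there.

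Products of these laws show that the exponential in Theorem~\ref{thm:inverse} is needed. Let $n'=\lfloor\sqrt n\rfloor$, and let $p_1,\ldots,p_k$ be the first $k$ odd primes, where $k$ is maximal with $N:=p_1\cdots p_k\leq n^{1/10}$. Thus $k\geq c\log n/\log\log n$. For each $j$, choose a multiple $m_j$ of $2p_j$ in $(n',2n']$. Let $X$ consist of independent blocks with laws $\mu_{m_j,\omega_j}$, where $\omega_j=\pi(1-1/p_j)$, padded with independent fair bits. Give the weight $N/p_j$ to each coordinate of block $j$, and the weight $0$ to the padding.

Under the \emph{uniform} measure, the weighted sum has variance at most $N^2n'$ and its mean $y$ is a multiple of $N$. The centred characteristic function is non-negative, so the largest atom is at $y$, and it has mass at least $c/(N\sqrt{n'})$. When the sum equals $y$, the number of ones in block $j$ is divisible by $p_j$, so the right side of \eqref{eq:example} equals $3/2$ in every block. Its average over block $j$ is at most $1+2^{-m_j}$. It follows that
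\[ \rho=\rho_X(a)\geq c\,(3/2)^k/(N\sqrt{n'})\geq 1/n. \]
Now suppose that a symmetric progression $P$ of rank $r$ contains all but $n'$ of the weights and that $|P|\leq F\rho^{-1}(n')^{-r/2}$. Then $P$ contains all of the integers $N/p_j$, which have no common factor. If $r=1$ this forces $|P|\geq N/3$, and so $F\geq c(3/2)^k$. If $r\geq2$ then $|P|\geq1$ gives $F\geq c\sqrt{n'}/N$. In both cases $F\geq\exp(c\log n/\log\log n)$.

\subsection{Outline of the proofs}

The first step, in Section~\ref{sec:var}, is the lower bound on the variance. We pin the coordinates to zero one at a time, in a size-biased random order. The mean of $a\cdot X$ falls at a rate proportional to its variance, and it must fall by a linear amount in total, so at some time the variance is linear. The variance in turn grows at a rate controlled by the third cumulant. Zero-freeness and the positivity of the coefficients bound this cumulant well enough to show that the variance was linear at the start.

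In Section~\ref{sec:fourier} we deduce that $\E e^{i\theta\cdot X}$ is small when many of the phases $\theta_i$ are of \emph{intermediate} size, meaning small but not tiny. By \eqref{eq:example}, large phases need not help. The rest of the paper shows that this partial information is enough.

For Theorem~\ref{thm:inverse}, we view the Fourier bound as saying that a certain convolution operator is almost nilpotent on the law of $a\cdot X$. In Section~\ref{sec:replace} this allows us to add a long random multiple of one weight to $a\cdot X$ without much reducing its largest atom. In Section~\ref{sec:inverse} we repeat this greedily, until every remaining weight has small order relative to those already chosen.

For Theorem~\ref{thm:halasz}, proved in Section~\ref{sec:halasz}, we show that the frequencies with few intermediate phases form a set of small measure. We then use positivity to show that no part of this set contributes more than a neighbourhood of the origin does.

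\section{Notation and basic estimates}\label{sec:basic}

From now on $X$ is $(\delta,\eta)$-regular. The constants $c,C>0$ may change from line to line. They depend only on $\delta,\eta$ and the fixed parameters $A,\eps,d,\ell$ of the theorem being proved. For $x\in\R$, we write $\|x\|$ for the distance from $x$ to $2\pi\Z$.

Let $X'$ be any pinning of $X$. If $\|w\|_\infty\leq\delta/4$ then $|e^{w_i}-1|\leq\delta/2$ for all $i$, so
\[ K(w):=\log\E e^{w\cdot X'} \]
is holomorphic on a neighbourhood of this polydisc. Put $\Delta:=24/\delta^2$.

\begin{obs}\label{obs:hess}
If $\|w\|_\infty\leq\delta/4$ then $|\partial_iK(w)|\leq3/\delta$. If $\|w\|_\infty\leq\delta/8$ then $\sum_j|\partial_i\partial_jK(w)|\leq\Delta$ for every $i$, and so the Hessian of $K$ at $w$ has operator norm at most $\Delta$.
\end{obs}

\begin{proof}
The polynomial $f_{X'}$ is affine in $z_i=e^{w_i}$. Hence $\partial_iK$ is either $0$ or $z_i/(z_i-\zeta)$ for some $\zeta$ with $|\zeta-1|\geq\delta$, which gives the first bound. For the second, apply Cauchy's estimate to $s\mapsto\partial_iK(w+sb)$ on $|s|\leq\delta/8$, and maximize over complex $b$ with $\|b\|_\infty\leq1$. The Hessian is symmetric, so Schur's test bounds its operator norm.
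\end{proof}

At $w=0$ this is the upper bound in Theorem~\ref{thm:var}. We record two more consequences. Let $\theta$ be real with $\|\theta\|_\infty\leq\delta/8$. The second derivative of $s\mapsto K(is\theta)$ is bounded by $\Delta\|\theta\|_2^2$ on the disc $|s|\leq\delta/(8\|\theta\|_\infty)$. Schwarz's lemma and Taylor's theorem therefore give
\begin{equation}\label{eq:taylor} \log|\E e^{i\theta\cdot X'}|\leq-\tfrac12\Var(\theta\cdot X')+C\|\theta\|_\infty\|\theta\|_2^2. \end{equation}

Next, call a pinning $X'\in\{0,1\}^J$ \emph{full} if $\E\sum_{i\in J}X'_i\geq\eta|J|/2$. With $s=\eta/(2\Delta)$, condition (N) and Observation~\ref{obs:hess} give
\[ \log\E e^{-s\sum_{i\in J}X_i}\leq-s\eta|J|+\Delta s^2|J|/2=-\tfrac34s\eta|J|. \]
So if we reveal the coordinates of $X$ outside $J$, the inequalities of Jensen and Markov show that
\begin{equation}\label{eq:full} \PP(\text{the resulting pinning is not full})\leq e^{-s\eta|J|/4}. \end{equation}

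\section{Relating the variance to the mean}\label{sec:var}

In this section we prove Theorem~\ref{thm:var}. The main case is that of comparable weights.

\begin{lemma}\label{lem:flat}
If $X'\in\{0,1\}^m$ is a full pinning of $X$ and $a\in[1,2]^m$, then $\Var(a\cdot X')\geq cm$.
\end{lemma}

We need the following bound on the third cumulant. Its proof adapts the reflection argument of \cite[Section 4]{ms-clt} and is given in Appendix~\ref{sec:appendix}. Put $C_0:=4e\Delta$.

\begin{lemma}\label{lem:third}
Let $X'$ be a pinning of $X$ with at most $m$ coordinates, and let $S=a\cdot X'$, where all $a_i\in[1,2]$. Then $v:=\Var(S)\leq C_0m/e$ and, with the right side read as $0$ when $v=0$,
\[ |\E(S-\E S)^3|\leq Cv\log(C_0m/v). \]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $S=a\cdot X'$ and $T=m-\lfloor\eta m/8\rfloor$. We pin $T$ coordinates to zero, one at a time. Write $\PP_j$ and $\E_j$ for probability and expectation after $j$ steps, and write $\mu_j,v_j,\kappa_j$ for the mean, variance and third central moment of $S$ under $\PP_j$. For $j<T$, let $Y=\sum a_i(1-X'_i)$, where the sum is over the coordinates that are still free. There are at least $\eta m/8$ of these, so (N) gives $\E_jY\geq\eta^2m/8$. We choose the free coordinate $i$ with probability $a_i\PP_j(X'_i=0)/\E_jY$, and pin it to zero.

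For any function $g$, the average of $\E_{j+1}g$ over this choice is $\E_j(gY)/\E_jY$. Also $Y=\E_jY-(S-\mu_j)$ under $\PP_j$. Take $g=S$ and then $g=(S-\mu_j)^2$. Writing $\mathbf{E}$ for the average over all of our choices, we obtain
\begin{equation}\label{eq:drift} \mathbf{E}\mu_{j+1}=\mathbf{E}\Big(\mu_j-\frac{v_j}{\E_jY}\Big),\qquad \mathbf{E}v_{j+1}\leq\mathbf{E}\Big(v_j-\frac{\kappa_j}{\E_jY}\Big). \end{equation}
Put $V_j=\mathbf{E}v_j/m$. We have $\mu_0\geq\eta m/2$ and $\mu_T\leq\eta m/4$. Summing the first identity in \eqref{eq:drift} gives $\sum_{j<T}V_j\geq\eta^3m/32$, so there is $j_0<T$ with $V_{j_0}\geq\eta^3/32$.

The function $x\log(C_0/x)$ is concave, so \eqref{eq:drift} and Lemma~\ref{lem:third} give
\[ V_{j+1}\leq V_j+\frac{C_1}{m}V_j\log(C_0/V_j) \]
for a constant $C_1$. In particular $V_j>0$ for $j\leq j_0$, and the numbers $L_j:=\log(C_0/V_j)$ satisfy
\[ L_{j+1}\geq L_j-\log(1+C_1L_j/m)\geq(1-C_1/m)L_j \]
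for $j<j_0$. If $m\geq2C_1$, it follows that $L_0\leq e^{2C_1}L_{j_0}\leq C$, and so $V_0\geq c$.

If $m<2C_1$, choose $i$ with $\PP(X'_i=1)\geq\eta/2$. Conditioning on the other coordinates and using (N) gives $\Var(S)\geq\eta^2/2\geq cm$.
\end{proof}

To pass to general weights, we use the fact that sets of very different sizes are almost uncorrelated.

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Only the lower bound remains. Replacing $a$ by $-a$, we may assume that the positive entries carry at least half of $\|a\|_2^2$. Sort them into the classes $J_j=\{i:2^{-j}<a_i\leq2^{1-j}\}$, for $j\in\Z$. For each $s\geq0$, consider the classes with $2^s\leq|J_j|<2^{s+1}$, and let $b_s$ be the restriction of $a$ to the one with the least $j$. If there is no such class, put $b_s=0$. By summing a geometric series, $b_s$ carries at least $3/32$ of the squared norm of these classes. Let $L$ be a large constant, and let $b$ be the sum of the $b_s$ over one residue class of $s$ modulo $L$, chosen so that $\|b\|_2^2\geq3\|a\|_2^2/(64L)$.

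Let $\Sigma$ be the expected covariance matrix of $X$ given the coordinates outside the support of $b$. Then $\Var(a\cdot X)\geq b^T\Sigma b$. Conditioning further, on all coordinates outside the support of $b_s$, we see from \eqref{eq:full} and Lemma~\ref{lem:flat} that $b_s^T\Sigma b_s\geq c_0\|b_s\|_2^2$ for each retained $s$. Here $c_0>0$ does not depend on $L$. For $s<t$, Observation~\ref{obs:hess} gives
\[ |b_s^T\Sigma b_t|\leq\Delta\|b_s\|_1\|b_t\|_\infty\leq3\Delta\,2^{-(t-s)/2}\|b_s\|_2\|b_t\|_2. \]
Hence $b^T\Sigma b\geq(c_0-12\Delta2^{-L/2})\|b\|_2^2$, and the theorem follows on taking $L$ large enough.
\end{proof}

\section{A bound on the characteristic function}\label{sec:fourier}

The next lemma is the only property of $X$ that we use in the proofs of Theorems~\ref{thm:inverse} and~\ref{thm:halasz}. It makes no assumption about the phases outside the stated range.

\begin{lemma}\label{lem:fourier}
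There is a constant $t_0\in(0,1)$ for which the following holds. If $\theta\in\R^n$, $0<t\leq t_0$ and at least $m$ indices satisfy $t\leq\|\theta_i\|\leq2t$, then
\[ |\E e^{i\theta\cdot X}|\leq2\exp(-ct^2m). \]
\end{lemma}

\begin{proof}
After reducing modulo $2\pi$ and possibly replacing $\theta$ by $-\theta$, we may assume that $\theta_i\in[t,2t]$ on a set $J$ of size at least $m/2$. Reveal the coordinates outside $J$. If the resulting pinning is full, then by \eqref{eq:taylor} and Lemma~\ref{lem:flat} the conditional expectation of $e^{i\theta\cdot X}$ has modulus at most $\exp(-ct^2|J|+Ct^3|J|)$. For small $t_0$ this is at most $\exp(-ct^2|J|/2)$. The remaining case is covered by \eqref{eq:full}.
\end{proof}

\section{A replacement lemma}\label{sec:replace}

Fix $a\in\R^n$, and let $G$ be the additive group generated by its entries. The dual group $\widehat G$, of homomorphisms $\theta:G\to\R/2\pi\Z$, is a torus. We give it the Haar probability measure, denoted by $|\cdot|$, and put $\vp(\theta)=\E e^{i\theta(a\cdot X)}$. For a random $W\in G$ independent of $X$, define
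\[ \Phi(W):=\max_y\,\PP(a\cdot X+W=y). \]
For $0<\tau\leq1$, the function $F_\tau(x):=\max\{1-\|x\|/\tau,0\}$ has non-negative Fourier coefficients. It is therefore the characteristic function of a random integer $U_\tau$, and $\PP(U_\tau=0)=\tau/2\pi$. Each copy of $U_\tau$ below is independent of everything else.

In the independent case, Tao and Vu \cite{tv1,tv2} use H\"older's inequality to replace many different weights by many copies of a single weight. The following lemma is our substitute for that step.

\begin{lemma}\label{lem:replace}
Let $A>0$ and let $n$ be sufficiently large. Let $\Lambda\geq(\log n)^3$ and $j=\lceil(A+2)\log n/\log\Lambda\rceil$. Suppose that $J\subseteq[n]$ and $\Lambda^2|J|^{-1/2}\leq\tau\leq t_0$. Then for every $W$ as above there is $i\in J$ with
\[ \Phi(W)\leq(4\pi/t_0)^j\big(\Phi(W+U_\tau a_i)+n^{-A-2}\big). \]
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $a\cdot X+W$. Let $\alpha$ and $\beta$ be the laws of $U_{t_0}a_i$ and $U_\tau a_i$, where $i$ is uniform in $J$. The Fourier transform of $\alpha-\beta$ is
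\[ g(\theta)=\frac1{|J|}\sum_{i\in J}(F_{t_0}-F_\tau)(\theta(a_i)). \]
The function $F_{t_0}-F_\tau$ takes values in $[0,1]$. It is at most $1/\Lambda$ when $\|x\|<\tau/\Lambda$, and it vanishes when $\|x\|>t_0$.

Suppose that $g(\theta)>2/\Lambda$. Then at least $|J|/\Lambda$ indices have $\tau/\Lambda\leq\|\theta(a_i)\|\leq t_0$. Since $\tau/\Lambda\geq n^{-1/2}$, this range is covered by at most $\log n$ intervals $[t,2t]$ with $\tau/\Lambda\leq t\leq t_0$. Lemma~\ref{lem:fourier} gives
\[ |\vp(\theta)|\leq2\exp\Big(-\frac{c\tau^2|J|}{\Lambda^3\log n}\Big)\leq2\exp\big(-c(\log n)^2\big)\leq n^{-A-2}. \]
If instead $g(\theta)\leq2/\Lambda$, then $g(\theta)^j\leq2^jn^{-A-2}$. So $|g^j\vp|\leq2^jn^{-A-2}$ everywhere. As $|\widehat\nu|\leq|\vp|$, Fourier inversion yields
\begin{equation}\label{eq:nil} \|(\alpha-\beta)^{*j}*\nu\|_\infty\leq2^jn^{-A-2}. \end{equation}

Now write $\alpha^{*j}=(\alpha-\beta)^{*j}+\gamma*\beta$, where
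\[ \gamma=\sum_{k=0}^{j-1}\alpha^{*k}*(\alpha-\beta)^{*(j-1-k)} \]
satisfies $\|\gamma\|_1\leq2^j$. The measures $\alpha$ and $\nu$ are positive and $\alpha(\{0\})\geq t_0/2\pi$. Together with \eqref{eq:nil}, this shows that
\[ (t_0/2\pi)^j\|\nu\|_\infty\leq\|\alpha^{*j}*\nu\|_\infty\leq2^j\big(n^{-A-2}+\|\beta*\nu\|_\infty\big). \]
Finally, $\|\nu\|_\infty=\Phi(W)$ and $\|\beta*\nu\|_\infty\leq\max_{i\in J}\Phi(W+U_\tau a_i)$.
\end{proof}

\section{The Proof of Theorem~\ref{thm:inverse}}\label{sec:inverse}

Write $\lambda=\log n/\log\log n$. We first prove a dual form of the theorem, which produces many characters that are almost trivial on almost all of the weights.

\begin{lemma}\label{lem:dual}
Under the hypotheses of Theorem~\ref{thm:inverse}, there are a set $I\subseteq[n]$ with $|I|\geq n-n'$ and a compact set $\Theta\subseteq\widehat G$ with $|\Theta|\geq e^{-C\lambda}\rho$, such that
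\[ \|\theta(a_i)\|\leq e^{C\lambda}/\sqrt{n'}\qquad\text{for all }\theta\in\Theta\text{ and }i\in I. \]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:replace} repeatedly, in two phases. The first places each $\theta(a_i)/2\pi$ very close to a rational number, and the second makes the denominator small. Put $m=\lceil n'/2\rceil$ and
\[ \Lambda_1=M_1=\lceil e^\lambda\rceil,\qquad \Lambda_2=m^{1/8},\qquad M_2=\lceil\sqrt{\log n}\,\rceil. \]
For $p\in\{1,2\}$, put $\tau_p=\Lambda_p^2/\sqrt m$ and $s_p=\lceil(A+1)\log n/\log M_p\rceil$, and let $j_p$ be the value of $j$ in Lemma~\ref{lem:replace} for $\Lambda=\Lambda_p$. Then $j_1,s_1=O(\log\log n)$, while $j_2=O(1)$ and $s_2=O(\lambda)$. Also $\tau_p\leq n^{-\eps/5}$. Define
\[ D=(4\pi/t_0)^{j_1s_1+j_2s_2},\qquad x_s=2^{s_1+s_2+1-s}M_1. \]
Both $D$ and $x_0$ are at most $e^{C\lambda}$, and $x_s\geq2M_1$ for $s\leq s_1+s_2$.

\medskip\noindent\textbf{The process.} After $s$ steps we will have chosen weights $b_1,\ldots,b_s$ and radii $r_1,\ldots,r_s\in\{\tau_1,\tau_2\}$. Let
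\[ W_s=\sum_{k\leq s}U_{r_k}b_k,\qquad B_s(x)=\{\theta\in\widehat G:\|\theta(b_k)\|\leq xr_k\text{ for all }k\leq s\}. \]
During phase $p$, call an index $i$ \emph{useful} if the set
\[ E_i=\{\theta\in B_s(x_s/2):\|\theta(a_i)\|\leq x_s\tau_p/2\} \]
has measure at most $|B_s(x_s)|/M_p$. If fewer than $m$ indices are useful, the phase ends. Otherwise apply Lemma~\ref{lem:replace} with $W_s$, $\Lambda_p$, $\tau_p$ and the set $J$ of useful indices. For the resulting index $i$, put $b_{s+1}=a_i$ and $r_{s+1}=\tau_p$. Then $B_{s+1}(x_{s+1})=E_i$, so the step divides $|B_s(x_s)|$ by at least $M_p$.

As long as each phase $p$ has made at most $s_p$ steps, Lemma~\ref{lem:replace} gives $\rho\leq D(\Phi(W_s)+sn^{-A-2})$. The characteristic function of $W_s$ vanishes outside $B_s(1)$, so $\Phi(W_s)\leq|B_s(1)|$. Therefore
\begin{equation}\label{eq:bohr} |B_s(1)|\geq\rho/(2D)>n^{-A-1}. \end{equation}
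After $s_p$ steps of phase $p$ we would also have $|B_s(1)|\leq|B_s(x_s)|\leq M_p^{-s_p}\leq n^{-A-1}$, a contradiction. So each phase $p$ ends in fewer than $s_p$ steps, and \eqref{eq:bohr} holds throughout.

\medskip\noindent\textbf{The outcome.} Let $\Theta_0$ be the set $B_s(1)$ at the end of the second phase. Let $I$ consist of the indices that are not useful at the end of either phase, so that $|I|\geq n-2(m-1)\geq n-n'$.

Fix $\theta\in\Theta_0$ and $i\in I$, and let $s$ be the time at which phase $p$ ends. Since $\theta\in B_s(1)$ and $M_p\leq x_s/2$, the translates $E_i+q\theta$ with $0\leq q\leq M_p$ all lie in $B_s(x_s)$. As $i$ is not useful, two of them intersect. Hence there is an integer $1\leq q_p\leq M_p$ with
\[ \|q_p\theta(a_i)\|\leq x_0\tau_p. \]
Write $\theta(a_i)=2\pi y$, and choose integers $k_p$ with $2\pi|q_py-k_p|\leq x_0\tau_p$. Then
\[ |k_1q_2-k_2q_1|\leq x_0(M_2\tau_1+M_1\tau_2)<1, \]
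and so $k_1/q_1=k_2/q_2$. Thus $y$ is within $x_0\tau_1/2\pi$ of a fraction with denominator at most $M_2$, which gives
\[ \|M_2!\,\theta(a_i)\|\leq M_2!\,x_0\tau_1\leq e^{C\lambda}/\sqrt{n'}. \]
Take $\Theta=\{M_2!\,\theta:\theta\in\Theta_0\}$. Multiplication by a positive integer preserves the Haar measure on a torus, so $|\Theta|\geq|\Theta_0|\geq\rho/(2D)$.
\end{proof}

The deduction of Theorem~\ref{thm:inverse} from this lemma follows Nguyen and Vu, and uses their long range inverse theorem. We write $kV$ for the $k$-fold sumset of $V$.

\begin{theorem}[{\cite[Theorem 3.2]{nv}}]\label{thm:nv}
Let $\gamma>0$, and let $V$ be a finite subset of a torsion-free abelian group with $0\in V$. If $|kV|\leq k^\gamma|V|$ for some integer $k\geq2$, then $V$ lies in a proper symmetric progression of rank $r=O_\gamma(1)$ and size $O_\gamma(k^{-r}|kV|)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
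Take $I$, $\Theta$ and $C$ from Lemma~\ref{lem:dual}. Put $V=\{0\}\cup\{a_i:i\in I\}$ and $k=\lfloor e^{-C\lambda}\sqrt{n'}\rfloor\geq n^{\eps/3}$. If $g\in kV$ and $\theta\in\Theta$ then $\|\theta(g)\|\leq1$, and so $\Re\int_\Theta e^{i\theta(g)}\,d\theta\geq|\Theta|/2$. Bessel's inequality gives $|kV|\,|\Theta|^2/4\leq|\Theta|$. Hence
\[ |kV|\leq4e^{C\lambda}\rho^{-1}\leq n^{A+1}\leq k^{3(A+1)/\eps}. \]
By Theorem~\ref{thm:nv}, the set $V$ lies in a proper symmetric progression of bounded rank $r$ and size
\[ O(k^{-r}|kV|)\leq e^{O(\lambda)}\rho^{-1}(n')^{-r/2}. \qedhere \]
\end{proof}

\section{The Proof of Theorem~\ref{thm:halasz}}\label{sec:halasz}

For a random vector $Y\in\R^d$, let $Q(Y)=\sup_y\PP(|Y-y|\leq1)$. In this section $|B|$ denotes the Lebesgue measure of $B\subseteq\R^d$, and $U$ is the open unit ball. Since $N_\ell\geq1$, we may assume that $n$ is large.

We use two standard facts. If $Z$ is the sum of two independent copies of a symmetric random vector, then its characteristic function $\psi$ is non-negative and
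\begin{equation}\label{eq:standard} Q(Z)\leq C\,\PP(|Z|\leq1),\qquad\int_{|\xi|\leq2}\psi(\xi)\,d\xi\leq CQ(Z). \end{equation}
For the first, tile $\R^d$ by cubes of diameter $1$ and apply the Cauchy--Schwarz inequality. For the second, integrate $\psi$ against $e^{-|\xi|^2/2}$.

\subsection{Localizing Esseen's inequality}

Esseen's inequality \cite{esseen} bounds $Q(Y)$ by the integral of the modulus of the characteristic function. The following variant requires no decay on an exceptional set $S$.

\begin{lemma}\label{lem:esseen}
Let $Y\in\R^d$ have characteristic function $\vp$, and let $B$ be a bounded, open, symmetric, convex neighbourhood of $0$. If $S\subseteq U$ and $|\vp|\leq\sigma$ on $U\setminus S$, then
\[ Q(Y)\leq C\,\frac{|S+B|}{|B|}\int_B|\vp|+C\sigma. \]
\end{lemma}

\begin{proof}
Let $\chi_B=1_{B/2}*1_{B/2}/|B/2|$, and define $\chi_U$ in the same way. Then $\chi_B$ is a non-negative characteristic function which vanishes outside $B$ and has integral $2^{-d}|B|$. Its transform $\widehat\chi_B(x)=\int\chi_B(\theta)e^{i\ip{\theta}{x}}\,d\theta$ is non-negative. Also $\widehat\chi_U(x)\geq c$ for $|x|\leq1$.

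Fix $y$. The function $g(\theta)=\chi_U(\theta)\vp(\theta)e^{-i\ip{\theta}{y}}$ is the characteristic function of some random vector $Z$, and
\[ c\,\PP(|Y-y|\leq1)\leq\E\,\widehat\chi_U(Y-y)=\int g=\frac{2^d}{|B|}\int(g*\chi_B)(\xi)\,d\xi. \]
Since $(g*\chi_B)(\xi)=\E\, e^{i\ip{\xi}{Z}}\widehat\chi_B(Z)$, for every $\xi$ we have
\[ |(g*\chi_B)(\xi)|\leq(g*\chi_B)(0)\leq\int_B|\vp|. \]
We use this for $\xi\in S+B$. For all other $\xi$ we have $|(g*\chi_B)(\xi)|\leq\sigma(\chi_U*\chi_B)(\xi)$, and the integral of this is at most $C\sigma|B|$.
\end{proof}

\subsection{Choosing a scale}

The weights may have very different sizes, so we must choose $B$ with some care. By the Weierstrass theorem, there is an even real trigonometric polynomial $R$, with mean $2\beta>0$, such that
\begin{equation}\label{eq:minorant} R(x)\leq1\{5t_0/4\leq\|x\|\leq7t_0/4\}\qquad\text{for all }x. \end{equation}
Let $k_0$ be its degree and put $\Lambda=4k_0(2d+\ell)$. These are constants.

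We remove extreme weights one at a time. Let $I_0=[n]$. Given $I_t$, with $t\leq\eps n/2$, define
\[ h_t(u)=\max_{i\in I_t}|\ip{u}{a_i}|,\qquad Z_t(u)=\{i\in I_t:|\ip{u}{a_i}|\geq h_t(u)/\Lambda\}. \]
By hypothesis $h_t$ is a norm and $h_t(u)\geq|u|$. Choose a unit vector $u_t$ that minimizes $|Z_t(u)|$, and let $z_t\geq1$ be this minimum. Choose $i_t\in I_t$ with $|\ip{u_t}{a_{i_t}}|=h_t(u_t)$, and put $I_{t+1}=I_t\setminus\{i_t\}$.

Let $w(z)=\lceil\eps\sqrt{zn}/20\rceil$. We claim that there is a time $t$ for which $m:=z_t$ and $w:=w(m)$ satisfy
\begin{equation}\label{eq:window} t+w\leq\eps n/2\qquad\text{and}\qquad z_s\leq2m\ \text{ for all }t\leq s<t+w. \end{equation}
To find it, start at $t=0$ and, whenever the second condition fails, move to a time $s$ at which it fails. The value of $z_t$ more than doubles at each move and never exceeds $n$. So the lengths $w(z_t)$ that we meet sum to at most $(\eps n/10)/(1-2^{-1/2})<\eps n/2$, which proves the claim.

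Fix such a $t$, and put $J_1=\{i_s:t\leq s<t+w\}$ and $J_2=I_{t+w}$. Thus $|J_2|\geq n/2\geq w=|J_1|$. Let $\xi_1,\xi_2,\ldots$ be independent copies of $\pm a_i$, with a uniform sign and a uniform $i\in J_1$. Define $\zeta_1,\zeta_2,\ldots$ in the same way from $J_2$, independently. For $k_1,k_2\in[k_0]$, put
\[ W_{p,q}=k_1(\xi_1+\cdots+\xi_{2p})+k_2(\zeta_1+\cdots+\zeta_{2q}). \]
If $m$ is small then we will gain little from the Gaussian decay near the origin. The next lemma shows that this random walk makes up the difference.

\begin{lemma}\label{lem:walk}
We have $Q(W_{d,d+\ell})\leq C(m/n)^{d/2}N_\ell\,n^{-2\ell}$.
\end{lemma}

\begin{proof}
By \eqref{eq:standard} we have $Q(W_{0,\ell})\leq Q(\zeta_1+\cdots+\zeta_{2\ell})\leq CN_\ell n^{-2\ell}$. It is therefore enough to show that
\begin{equation}\label{eq:step} Q(W_{p,q})\leq C\sqrt{m/n}\;Q(W_{p-1,q-1}) \end{equation}
for $1\leq p\leq d$ and $1\leq q\leq d+\ell$. Adding independent summands does not increase $Q$, so we may assume that $m<\eps n/4$. Then $h_s(u_s)>\Lambda$ for $t\leq s<t+w$. Indeed, otherwise $Z_s(u_s)$ would contain every $i\in I_s$ with $|\ip{u_s}{a_i}|\geq1$. There are at least $\eps n/2$ of these, contrary to \eqref{eq:window}.

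Suppose that $|W_{p,q}|\leq1$. Among $\xi_1,\ldots,\xi_{2p}$, consider a summand whose index $i_s$ was removed first. The indices of all the summands lie in $I_s$. If no other summand had its index in $Z_s(u_s)$, then
\[ |\ip{u_s}{W_{p,q}}|\geq h_s(u_s)\big(1-2k_0(p+q)/\Lambda\big)\geq h_s(u_s)/2>1, \]
which is impossible. So there is a pair of summands for which the first has some index $i_s\in J_1$ and the second has its index in $Z_s(u_s)$.

For a given pair of summands, this event has probability at most $2m/w\leq C\sqrt{m/n}$. Conditionally on these two summands, the probability that $|W_{p,q}|\leq1$ is at most $Q(W_{p-1,q-1})$. A union bound over the pairs, together with \eqref{eq:standard}, gives \eqref{eq:step}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:halasz}]
We apply Lemma~\ref{lem:esseen} to $Y=\sum_{i=1}^na_iX_i$, with $B=\{u:h_t(u)<t_0/4\}\subseteq U$. Let $S$ be the set of $\theta\in U$ such that, for both $j=1$ and $j=2$, fewer than $\beta|J_j|$ indices $i\in J_j$ satisfy $t_0\leq\|\ip{\theta}{a_i}\|\leq2t_0$. Since $|J_j|\geq c\sqrt n$, Lemma~\ref{lem:fourier} allows us to take $\sigma=2e^{-c\sqrt n}$.

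First let $u\in B\setminus\{0\}$. By the definition of $m=z_t$, at least $m$ of the numbers $|\ip{u}{a_i}|$ lie in $[h_t(u)/\Lambda,h_t(u)]$. Splitting this range into a bounded number of dyadic intervals, we see from Lemma~\ref{lem:fourier} that $|\vp(u)|\leq2\exp(-cm\,h_t(u)^2)$. As $h_t$ is a norm, it follows that
\begin{equation}\label{eq:gauss} \frac1{|B|}\int_B|\vp|\leq Cm^{-d/2}. \end{equation}

Next let $v\in S+B$. A shift by an element of $B$ changes each phase indexed by $I_t$ by less than $t_0/4$. So by \eqref{eq:minorant}, the average of $R(\ip{v}{a_i})$ over $i\in J_j$ is less than $\beta$, for $j=1,2$. But $R$ has mean $2\beta$. Expanding $R$ in cosines, we find $k_1,k_2\in[k_0]$ such that
\[ \Big|\frac1{|J_j|}\sum_{i\in J_j}\cos\big(k_j\ip{v}{a_i}\big)\Big|\geq c\qquad\text{for }j=1,2. \]
For these $k_1,k_2$, the characteristic function of $W_{d,d+\ell}$ is at least $c$ at $v$. Since $|v|\leq2$, we may apply \eqref{eq:standard} and Lemma~\ref{lem:walk} to obtain
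\begin{equation}\label{eq:arith} |S+B|\leq C\sum_{k_1,k_2\leq k_0}Q(W_{d,d+\ell})\leq C(m/n)^{d/2}N_\ell\,n^{-2\ell}. \end{equation}
Lemma~\ref{lem:esseen}, with \eqref{eq:gauss} and \eqref{eq:arith}, now gives
\[ Q(Y)\leq CN_\ell\,n^{-2\ell-d/2}+Ce^{-c\sqrt n}. \]
The second term is absorbed by the first, because $N_\ell\geq1$.
\end{proof}

\appendix
\section{Details from Section~\ref{sec:var}}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:third}]
Observation~\ref{obs:hess} gives $v\leq4\Delta m=C_0m/e$. We may assume that $v>0$. Put $L=\log(C_0m/v)\geq1$, $r=\delta/16$ and $\tau=r/(4L)$. The function $k(s)=\log\E e^{sS}$ is holomorphic on $|s|\leq2r$, where it satisfies $|k'|\leq M:=6m/\delta$. We must bound $k'''(0)$ in terms of $k''(0)=v$.

We first show that $\Im k'$ is almost non-negative just above the real axis. Let $u=\Re k$ and fix $0<y\leq\tau$. On the rectangle of points $x+it$ with $|x|\leq r$ and $0\leq t\leq y$, consider the harmonic functions
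\[ h(x+it)=u(x+it)-u\big(x+i(2y-t)\big),\qquad b(x+it)=2My\,\frac{\cosh(\pi x/2y)\cos(\pi t/2y)}{\cosh(\pi r/2y)}. \]
Both vanish on the top side. Both are non-negative on the bottom side, since $|\E e^{(x+2iy)S}|\leq\E e^{xS}$. On the vertical sides we have $|h|\leq2M(y-t)\leq b$. By the maximum principle $h+b\geq0$ on the rectangle, and so $\partial_t(h+b)\leq0$ on the top side. There we have $\partial_th=-2\,\Im k'(x+iy)$. Hence, for $|x|\leq\tau$,
\[ \Im k'(x+iy)\geq-\frac{\pi M}{2}\cdot\frac{\cosh(\pi x/2y)}{\cosh(\pi r/2y)}\geq-\pi Me^{-\pi r/(4\tau)}=-\pi Me^{-\pi L}. \]

The Taylor coefficients of $k$ are real, so
\[ \Im k'(\tau e^{i\theta})=v\tau\sin\theta+\tfrac12k'''(0)\tau^2\sin2\theta+\cdots. \]
The functions $2\sin\theta\pm\sin2\theta$ are non-negative on $[0,\pi]$ and have integral $4$. Integrating against them gives
\[ \frac\pi2\Big(2v\tau\pm\tfrac12k'''(0)\tau^2\Big)\geq-4\pi Me^{-\pi L}. \]
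Therefore
\[ |k'''(0)|\leq\frac{4v}{\tau}+\frac{16Me^{-\pi L}}{\tau^2}\leq CvL+CmL^2e^{-\pi L}\leq CvL, \]
where the last step uses $L^2e^{-\pi L}\leq e^{-L}=v/(C_0m)$.
\end{proof}

\end{document}
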